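\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{es}[Def]{Example}
\theoremstyle{remark}
\newtheorem{obs}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lema}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{teo}[Def]{Theorem}
\newtheorem*{teoA}{Theorem~\ref{duality}}
\newtheorem*{teoB}{Theorem~\ref{dichotomy}}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\renewcommand{\P}{\mathcal P}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Flat}{\operatorname{Flat}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Lan}{\operatorname{Lan}}
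\newcommand{\el}{\operatorname{el}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Acc}{\alpha\textnormal{-}\mathbf{Acc}_\Psi}
\newcommand{\Free}{\Psi^\sharp\textnormal{-}\mathbf{Free}_\alpha}

\title[Dualities for an arbitrary class of limits]{Dualities for accessible categories\\ with an arbitrary class of limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Tendas's duality for accessible enriched categories with a weakly sound class of limits to every class of limits. The dual objects carry a distinguished small subcategory, called a basis. The basis is redundant in the weakly sound case and, over sets, for products or wide pullbacks of any bounded size and for equalizers. It is not redundant in general: there are inequivalent finitely accessible categories with cofiltered limits whose duals are equivalent. Among the classes of small categories containing the cofiltered ones, we determine exactly those for which the basis can be forgotten.
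\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gabriel and Ulmer \cite{GU} showed that a locally finitely presentable category can be rebuilt from its continuous finitary functors into $\Set$, and that the categories of such functors are the small categories with finite limits. The pattern persists when completeness is weakened. Makkai and Par\'e \cite{MP} treat finitely accessible categories with no prescribed limits, Diers \cite{Di} those with connected limits, Hu \cite{Hu} those with products, and Hu and Tholen \cite{HT} those with wide pullbacks.

Tendas \cite[Theorem~3.6]{Te} unified the first three of these dualities over a locally presentable base $\V$. Let $\Acc$ be the 2-category of $\alpha$-accessible $\V$-categories with $\Psi$-limits, and let $\Psi^+$ be the class of weights whose colimits commute in $\V$ with $\Psi$-limits. When $\Psi$ is \emph{weakly sound}, he proves that $\Acc$ is dual to the 2-category of those $\alpha$-complete $\V$-categories which are free cocompletions of small ones under $\Psi^+$-colimits.

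This hypothesis excludes products and wide pullbacks, and also pullbacks, equalizers, countable products and cofiltered limits. The most general earlier result known to us is in Chapter~6 of \cite{Thesis}. As described in \cite{Te,LT2}, it applies to classes supplied with a \emph{companion}, a suitable family of colimit diagrams, and it includes the dualities of Hu and of Hu and Tholen.

\emph{We prove a duality for every class of weights, assuming neither soundness nor a companion. The dual objects carry one additional datum, and we show that in this generality it cannot be dropped.}

\begin{teoA}
For every class of weights $\Psi$, homming into $\V$ gives a biequivalence
\[ \Acc\;\simeq\;(\Free)\op. \]
\end{teoA}

Here $\Psi^\sharp\supseteq\Psi^+$ consists of the weights whose colimits commute in $\V$ with $\Psi$-limits \emph{of $\alpha$-flat diagrams}. An object of $\Free$ is an $\alpha$-complete $\V$-category together with a small full subcategory, its \emph{basis}, which generates it freely under $\Psi^\sharp$-weighted colimits of flat diagrams. For weakly sound $\Psi$ the basis is determined by the $\V$-category, and the theorem becomes that of Tendas.

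One would like the dual objects always to be plain $\V$-categories. This is impossible, already for $\V=\Set$, $\alpha=\aleph_0$ and limits of sequences: we construct two inequivalent objects of $\Acc$ whose duals are equivalent categories (Theorem~\ref{counter}). In the presence of cofiltered limits we can say exactly when this happens.

\begin{teoB}
Let $\V=\Set$, let $\alpha$ be any infinite regular cardinal, and let $\Psi$ be a class of small categories containing the cofiltered ones. The following are equivalent:
\begin{enumerate}
\item every object of $\Free$ has only one basis;
\item objects of $\Acc$ whose duals are equivalent categories are equivalent;
\item some category in $\Psi$ has two objects which are not joined by a span.
\end{enumerate}
\end{teoB}

We also obtain explicit dualities, with no basis, for products and for wide pullbacks of size less than any regular cardinal $\kappa$ (Theorem~\ref{explicit}). These include countable products and binary pullbacks, and for $\kappa=\infty$ they are the dualities of \cite{Hu,HT}. Finally, the basis is redundant for every combination of terminal objects, binary products, equalizers and pullbacks (Corollary~\ref{classical}). We do not classify all classes for which it is redundant.

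Some of the ideas have precedents. Taking colimits only of flat diagrams is in the spirit of lex colimits \cite{GL} and of colimit types \cite{LT2}, and $\Psi^\sharp$ is a variant of the $\Psi$-precontinuous weights of \cite{LT2}, which are tested on representables. Our treatment of pullbacks follows Par\'e's use of fundamental groupoids \cite{Pa}; see also \cite{Ag}, and \cite{HT2} for infinitary exact completions. Theorem~\ref{counter} is a set-valued analogue of the negative solution of the Ho--Zhao problem \cite{HGJX}. Gabriel--Ulmer duality for unsound doctrines has been explored by Lindan \cite{Li}.

\smallskip\noindent
\textbf{Outline.} Section~\ref{setting} fixes notation and recalls the facts about flatness that we use. Section~\ref{main} proves the duality. Section~\ref{examples} treats classes for which the basis is redundant, and Section~\ref{forget} contains the counterexample and Theorem~\ref{dichotomy}.

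\section{Our setting}\label{setting}

\subsection{Background}

Fix an infinite regular cardinal $\alpha$ and a symmetric monoidal closed category $\V$ which is locally $\alpha$-presentable as a closed category \cite{Ke2}. Our notation for enriched categories is that of \cite{Ke1}. A \emph{weight} is a $\V$-functor into $\V$ with small domain, and we write $M*H$ and $\{W,S\}$ for weighted colimits and limits. For small $\C$ we put $\P\C=[\C\op,\V]$, with Yoneda embedding $Y$. Recall that $M*N\cong N*M$ for $M\in\P\C$ and $N\colon\C\to\V$.

By the Yoneda lemma, any limit which exists in a full subcategory of $\P\C$ containing the representables is computed pointwise. Full subcategories are taken to be replete, and ``small'' means essentially small.

Throughout, $\Psi$ is an arbitrary, possibly large, class of weights. A weight is \emph{$\Psi$-flat} if its colimits commute in $\V$ with $\Psi$-limits, and $\Psi^+$ is the class of these. We use weak soundness, which originates in \cite{ABLR}, in the sense of \cite[Definition~2.3]{Te}, and only through results quoted from that paper.

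\subsection{Accessible $\V$-categories}

A $\V$-category is \emph{$\alpha$-complete}, and a $\V$-functor is \emph{$\alpha$-continuous}, if it has, respectively preserves, the $\alpha$-small weighted limits of \cite{Ke2}. A weight $N\colon\C\to\V$ is \emph{$\alpha$-flat} if $-*N\colon\P\C\to\V$ is $\alpha$-continuous. These form a full subcategory $\Flat(\C)$ of $[\C,\V]$. The following facts, from \cite{Ke2,KS,LT1}, are collected in \cite[Section~2]{Te}.

\begin{prop}\label{facts}
Let $\C$ be a small $\V$-category.
\begin{enumerate}
\item $\Flat(\C)$ contains the representables, is closed under $\alpha$-flat colimits, and is the free cocompletion of $\C\op$ under them. Thus $M\mapsto M*-$ identifies $\P\C$ with the $\V$-category of $\V$-functors $\Flat(\C)\to\V$ preserving $\alpha$-flat colimits.
\item Up to equivalence, the $\alpha$-accessible $\V$-categories are the $\Flat(\C)$ with $\C$ small and Cauchy complete. For such $\C$ the $\alpha$-presentable objects are the representables.
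\item If $\C$ is $\alpha$-complete, then $N\colon\C\to\V$ is $\alpha$-flat if and only if it is $\alpha$-continuous.
\item If $J\colon\C\to\C'$ is fully faithful, $\C'$ is small and $\Lan_JN$ is $\alpha$-flat, then $N$ is $\alpha$-flat.
\end{enumerate}
\end{prop}

The morphisms of $\Acc$ are the $\V$-functors preserving $\Psi$-limits and $\alpha$-flat colimits, and its 2-cells are the $\V$-natural transformations. For $\A\in\Acc$, let $\A_\alpha$ be the full subcategory of $\alpha$-presentable objects. The \emph{dual} $\A^*$ is the $\V$-category of those $\V$-functors $\A\to\V$ which preserve $\Psi$-limits and $\alpha$-flat colimits. It contains $\A_\alpha\op$, through $C\mapsto\A(C,-)$.

\begin{lema}\label{test}
Let $\B\subseteq\P\C$ be an $\alpha$-complete full subcategory containing the representables. If $-*N$ is $\alpha$-continuous on $\B$, then $N$ is $\alpha$-flat.
\end{lema}
\begin{proof}
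Replacing $\B$ by the closure of the representables under $\alpha$-small limits, we may assume that it is small. The restriction of $-*N$ to $\B$ is the left Kan extension of $N$ along $\C\hookrightarrow\B$. Apply (3) and (4) of Proposition~\ref{facts}.
\end{proof}

\section{The duality}\label{main}

We begin with the class that takes the place of $\Psi^+$.

\begin{Def}
A weight $M\colon\C\op\to\V$ is \emph{almost $\Psi$-flat} if the comparison
\[ \theta_M\colon M*\{W,S\}\longrightarrow\{W,M*S\} \]
is invertible for all $W\in\Psi$ and all diagrams $S$ in $[\C,\V]$ with values in $\Flat(\C)$. The limit $\{W,S\}$ is formed in $[\C,\V]$. We write $\Psi^\sharp$ for the class of these weights and $\Psi^\sharp(\C)\subseteq\P\C$ for the full subcategory they span.
\end{Def}

The class $\Psi^\sharp$ depends on $\alpha$. It contains $\Psi^+$, and in particular the representables. The next result transfers completeness from one side of the duality to the other.

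\begin{prop}\label{transfer}
The following are equivalent for a small $\V$-category $\C$:
\begin{enumerate}
\item $\Flat(\C)$ is $\Psi$-complete;
\item $\Psi^\sharp(\C)$ is $\alpha$-complete;
\item some $\alpha$-complete full subcategory of $\Psi^\sharp(\C)$ contains the representables.
\end{enumerate}
In that case $M\mapsto M*-$ is an equivalence $\Psi^\sharp(\C)\simeq\Flat(\C)^*$.
\end{prop}
\begin{proof}
Take $W$ and $S$ as in the definition, and put $N=\{W,S\}$. The codomain of $\theta_M$ is $\alpha$-continuous in $M\in\P\C$, because the values of $S$ are $\alpha$-flat.

If (1) holds then $N$ is $\alpha$-flat, so the domain of $\theta_M$ is $\alpha$-continuous in $M$ too. The $M$ for which $\theta_M$ is invertible are therefore closed under $\alpha$-small limits, which gives (2). Clearly (2) implies (3). If $\B$ is a subcategory as in (3), then $-*N\cong\{W,-*S\}$ on $\B$. Hence $N$ is $\alpha$-flat by Lemma~\ref{test}, and (1) holds.

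The last assertion follows from Proposition~\ref{facts}(1), since $\Psi$-limits in $\Flat(\C)$ are pointwise.
\end{proof}

\begin{Def}
A \emph{based} $\V$-category is a $\V$-category $\B$ with a small full subcategory $\C$, its \emph{basis}. A diagram $H\colon\D\to\B$ with small domain is \emph{flat} if $\B(C,H-)$ is $\alpha$-flat for each $C\in\C$. A \emph{$\Psi^\sharp$-colimit} is a colimit $M*H$ with $M\in\Psi^\sharp$ and $H$ flat.
\end{Def}

The inclusion $J\colon\C\to\B$ is always flat. We give $\P\C$ and $\Psi^\sharp(\C)$ the basis of representables, $\A^*$ the basis $\A_\alpha\op$, and $\V$ the basis consisting of the unit. The flat diagrams in $\V$ are then the $\alpha$-flat $\V$-functors.

\begin{lema}\label{closure}
Let $H\colon\D\to\P\C$ be flat. For $N\colon\C\to\V$ put $H_N=(H-)*N\colon\D\to\V$.
\begin{enumerate}
\item If $N$ is $\alpha$-flat, so is $H_N$.
\item If $H$ has values in $\Psi^\sharp(\C)$ and $M\in\Psi^\sharp(\D)$, then $M*H\in\Psi^\sharp(\C)$.
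\end{enumerate}
\end{lema}
\begin{proof}
(1). In $[\D,\V]$, the object $H_N$ is the $N$-weighted colimit of the $\alpha$-flat $\V$-functors $(H-)(C)$.

(2). For $W\in\Psi$ and a diagram $S$ in $\Flat(\C)$, the comparison $\theta_{M*H}$ is the composite
\begin{align*}
(M*H)*\{W,S\}&\cong M*H_{\{W,S\}}\cong M*\{W,H_S\}\\
&\cong\{W,M*H_S\}\cong\{W,(M*H)*S\}.
\end{align*}
The second isomorphism holds because each $HD$ lies in $\Psi^\sharp$. The third holds because $M\in\Psi^\sharp$ and, by (1), the values of $H_S$ are $\alpha$-flat.
\end{proof}

\begin{Def}
A based $\V$-category $(\B,\C)$ is \emph{$\Psi^\sharp$-free} if $\C$ is Cauchy complete and:
\begin{enumerate}
\item $\B$ has all $\Psi^\sharp$-colimits;
\item $\B(C,-)$ preserves them for each $C\in\C$;
\item every object of $\B$ is a $\Psi^\sharp$-colimit of a diagram with values in $\C$.
\end{enumerate}
\end{Def}

\begin{prop}\label{free}
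A based $\V$-category $(\B,\C)$ with $\C$ Cauchy complete is $\Psi^\sharp$-free if and only if the nerve $R\colon\B\to\P\C$, $RB=\B(J-,B)$, is an equivalence onto $\Psi^\sharp(\C)$.
\end{prop}
\begin{proof}
By Lemma~\ref{closure}, $\Psi^\sharp(\C)$ has pointwise $\Psi^\sharp$-colimits. This gives (1) and (2) for $\Psi^\sharp(\C)$, and (3) follows from $M\cong M*Y$.

Conversely, let $(\B,\C)$ be $\Psi^\sharp$-free. Then $R$ preserves flat diagrams and $\Psi^\sharp$-colimits. Write $B\cong M*H$ as in (3). By Yoneda,
\[ \B(B,B')\cong\{M,\B(H-,B')\}\cong\{M,\P\C(RH-,RB')\}\cong\P\C(RB,RB'), \]
so $R$ is fully faithful. Moreover $RB\cong M*RH$ lies in $\Psi^\sharp(\C)$ by Lemma~\ref{closure}. Finally, each $M\in\Psi^\sharp(\C)$ is isomorphic to $R(M*J)$.
\end{proof}

\begin{Def}
A \emph{morphism} of based $\V$-categories is an $\alpha$-continuous $\V$-functor which preserves flat diagrams and $\Psi^\sharp$-colimits; it need not preserve the basis. The 2-category $\Free$ consists of the $\alpha$-complete $\Psi^\sharp$-free based $\V$-categories, their morphisms, and $\V$-natural transformations. A \emph{model} of $\B\in\Free$ is a morphism $\B\to\V$, and $\Mod(\B)$ is the $\V$-category of models.
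\end{Def}

\begin{lema}\label{models}
Let $(\B,\C)$ and $(\B',\C')$ be objects of $\Free$.
\begin{enumerate}
\item Restriction to $\C$ is an equivalence $\Mod(\B)\simeq\Flat(\C)$, with inverse $N\mapsto(R-)*N$. The $\V$-category $\Mod(\B)$ has pointwise $\Psi$-limits and $\alpha$-flat colimits.
\item A $\V$-functor $T\colon\B\to\B'$ is a morphism if and only if $\B'(C',T-)$ is a model for each $C'\in\C'$.
\end{enumerate}
\end{lema}
\begin{proof}
(1). We may take $\B=\Psi^\sharp(\C)$. If $A$ is a model then $AJ$ is $\alpha$-flat, since $J$ is flat, and $AM\cong A(M*J)\cong M*AJ$. So $A\cong\Lan_JAJ$, and restriction is fully faithful. Conversely, let $N$ be $\alpha$-flat. Then $-*N$ is $\alpha$-continuous on $\B$, preserves pointwise colimits, and preserves flat diagrams by Lemma~\ref{closure}(1). It is thus a model extending $N$. By Proposition~\ref{transfer}, $\Flat(\C)$ is $\Psi$-complete, and $M*-$ preserves its $\Psi$-limits and $\alpha$-flat colimits for each $M\in\B$. This proves the last claim.

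(2). Each $\B'(C',-)$ is a model, and morphisms compose. Conversely, the $\B'(C',-)$ jointly detect flat diagrams by definition. They jointly reflect limits and colimits because the nerve of $\B'$ is fully faithful.
\end{proof}

\begin{teo}\label{duality}
For every class of weights $\Psi$, the 2-functors
\[ (-)^*\colon\Acc\;\rightleftarrows\;(\Free)\op\;\colon\Mod \]
form a biequivalence. The unit and counit are given by evaluation.
\end{teo}
\begin{proof}
By Propositions~\ref{facts}(2), \ref{transfer} and \ref{free}, the objects of the two 2-categories are, up to equivalence, the $\Flat(\C)$ and the $\Psi^\sharp(\C)$. In both cases $\C$ ranges over the small Cauchy complete $\V$-categories satisfying the conditions of Proposition~\ref{transfer}. That proposition and Lemma~\ref{models} give equivalences
\begin{equation}\label{pairing}
\Psi^\sharp(\C)\simeq\Flat(\C)^*,\qquad \Flat(\C)\simeq\Mod(\Psi^\sharp(\C)),
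\end{equation}
which are the two transposes of $(M,N)\mapsto M*N$. The first identifies the bases, by Proposition~\ref{facts}(2). Hence both 2-functors are well defined on objects, and evaluation at any object of $\A$ is a model of $\A^*$.

On morphisms and 2-cells both act by precomposition. Let $F\colon\A\to\A'$ be in $\Acc$ and $C\in\A_\alpha$. The composite of $F^*\colon\A'^*\to\A^*$ with $\A^*(\A(C,-),-)$ is evaluation at $FC$, which is a model. So $F^*$ is a morphism by Lemma~\ref{models}(2). For a morphism $T$ of $\Free$, the $\V$-functor $\Mod(T)$ preserves $\Psi$-limits and $\alpha$-flat colimits because these are pointwise.

The evaluations $\A\to\Mod(\A^*)$ and $\B\to\Mod(\B)^*$ are 2-natural and satisfy the triangle identities. Under the identifications above they are the equivalences~\eqref{pairing}. The latter evaluation identifies the bases, so it is an equivalence in $\Free$.
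\end{proof}

\section{Examples}\label{examples}

Say that $\Psi$ \emph{has unique bases} if no $\V$-category underlies two different objects of $\Free$. In that case being $\Psi^\sharp$-free is a property of a $\V$-category, and Theorem~\ref{duality} is a duality with a sub-2-category of $\V\text{-}\mathbf{CAT}$. In particular the $\V$-category $\A^*$ determines $\A$. By the theorem, having unique bases depends only on which $\A$ lie in $\Acc$ and on their duals $\A^*$.

\subsection{Weakly sound classes}

\begin{prop}\label{sound}
Let $\Psi$ be weakly sound. Forgetting the basis identifies $\Free$ with the 2-category of $\alpha$-complete free $\Psi^+$-cocompletions of small $\V$-categories and $\alpha$-continuous $\Psi^+$-cocontinuous $\V$-functors.
\end{prop}
\begin{proof}
By \cite[Lemma~3.4 and Theorem~3.6]{Te}, $\A^*$ is the free $\Psi^+$-cocompletion of $\A_\alpha\op$, and every $\alpha$-complete free $\Psi^+$-cocompletion of a small $\V$-category arises in this way. By \cite[Proposition~2.2]{Te}, the basis then consists exactly of the objects whose homs preserve $\Psi^+$-colimits. By \cite[Lemma~3.5]{Te}, the $\alpha$-continuous $\Psi^+$-cocontinuous $\V$-functors into $\V$ are the left Kan extensions of $\alpha$-flat $\V$-functors on the basis, that is, the models. The claim about morphisms follows from Lemma~\ref{models}(2).
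\end{proof}

\subsection{Products and pullbacks}

From now on $\V=\Set$, and $\Psi$ is a class of small categories, standing for the corresponding conical limits. We use $\alpha$-filtered colimits in place of $\alpha$-flat ones. By Lemma~\ref{models}, if $A$ is a model of $(\B,\C)$, then
\begin{equation}\label{cover}
\text{each element of $AB$ is in the image of $Ap$ for some $p\colon C\to B$ with $C\in\C$.}
\end{equation}

Let $\kappa$ be an infinite regular cardinal or $\infty$. Here $\infty$-filtered colimits are just splittings of idempotents. Call a group $G$ \emph{admissible} if every functor from a member of $\Psi$ to $G$ is isomorphic to a constant one. An action of $G$ is \emph{free} if the equalizer of $g$ and $1$ is initial for all $g\neq1$. We consider two situations, each with its \emph{special colimits}.
\begin{itemize}
\item[(P)] $\Psi$ consists of the discrete categories with fewer than $\kappa$ objects. The special colimits are $\kappa$-filtered colimits and quotients of equivalence relations.
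\item[(W)] $\Psi$ consists of the wide cospans with fewer than $\kappa$ legs; or $\kappa=\infty$ and $\Psi$ is any class of connected categories containing all wide cospans. The special colimits are $\kappa$-filtered colimits, coproducts, and quotients of free actions of admissible groups.
\end{itemize}
If $\Psi$ consists of wide cospans, every group is admissible.

Special colimits commute in $\Set$ with $\Psi$-limits. This is standard except perhaps for group actions. There, a compatible family of orbits in a diagram of free $G$-sets contains a compatible family of elements because $G$ is admissible, and any two such families differ by one element of $G$ because the diagram is connected. For $\alpha$-flat $N$, the functor $-*N$ preserves equivalence relations and free actions. It follows that, for every small $\C$, the subcategory $\Psi^\sharp(\C)$ is closed in $\P\C$ under special colimits.

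Given a full subcategory $\C$ of $\B$, say that an object is \emph{built from $\C$} if it is:
\begin{itemize}
\item[(P)] a $\kappa$-filtered colimit of quotients of objects of $\C$ by equivalence relations;
\item[(W)] a coproduct of quotients, by free actions of admissible groups, of $\kappa$-filtered colimits of objects of $\C$.
\end{itemize}

\begin{lema}\label{built}
For $\A\in\Acc$, every $F\in\A^*$ is built from $\A_\alpha\op$. Moreover $\A^*$ is the closure of $\A_\alpha\op$ under finite limits and special colimits.
\end{lema}
\begin{proof}
Every element of $FA$ comes from some $FC$ along a map $C\to A$ with $C\in\A_\alpha$.

(P). Fewer than $\kappa$ elements $x_i\in FC_i$ form an element of $F(\prod C_i)$, which comes from a single $FC$. So $F$ is the $\kappa$-directed union of the images of the maps $\A(C,-)\to F$, and each image is the quotient of $\A(C,-)$ by a kernel pair.

Let $\B'$ be the closure in the statement. If $F$ is a subobject of an object of $\B'$, these kernel pairs lie in $\B'$, and hence so does $F$. For arbitrary $F$ the kernel pairs are subobjects of $\A(C,-)^2$. Thus they lie in $\B'$, and again $F\in\B'$.

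(W). Here the second claim follows from the first. Let $M$ be the restriction of $F$ to $\A_\alpha$. The components of its category of elements $\el(M)$ split $F$ as a coproduct, and each summand preserves $\Psi$-limits because these are connected. So assume that $\el(M)$ is connected, with fundamental group $G$. Its universal cover is $\el(N)$ for a functor $N\colon\A_\alpha\to\Set$ with a free $G$-action such that $N/G=M$.

Let $\tilde F$ be the extension of $N$ to $\A$ preserving $\alpha$-filtered colimits. The action on $\tilde F$ is free and $\tilde F/G=F$, so the naturality squares of $\tilde F\to F$ are pullbacks. Hence $\tilde F$ preserves wide pullbacks with fewer than $\kappa$ legs, and $\el(\tilde F)$ has them. Each object of $\el(\tilde F)$ receives a map from one of $\el(N)$. Therefore, in $\el(N)$:
\begin{enumerate}
\item[(i)] every wide cospan with fewer than $\kappa$ legs has a cone;
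\item[(ii)] every parallel pair coequalized by some map is equalized by some map.
\end{enumerate}
For (ii) we use that slices of a category with pullbacks have equalizers.

By (i) and (ii), the class of all maps of $\el(N)$ admits a calculus of right fractions. So two parallel maps which become equal in the fundamental groupoid are equalized by some map \cite[Chapter~I]{GZ}. As $\el(N)$ is simply connected, this applies to every parallel pair. By connectedness and (i), any two objects are joined by a span. Thus $\el(N)$ is cofiltered.

Given fewer than $\kappa$ objects $a_i$, choose an object $a$ and spans $a\leftarrow b_i\to a_i$, and apply (i) to the maps $b_i\to a$. Given fewer than $\kappa$ parallel pairs with domain $a$, equalize each by a map $b_i\to a$ and apply (i). This shows that $\el(N)$ is $\kappa$-cofiltered, so $\tilde F$ is a $\kappa$-filtered colimit of objects of $\A_\alpha\op$.

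It remains to see that $G$ is admissible when $\kappa=\infty$. In that case $\tilde F=\A(C,-)$, and we may regard $G$ as a group of automorphisms of $C$. A functor $\phi\colon\D\to G$ with $\D\in\Psi$ is a diagram in $\A$ with every vertex $C$. The orbit of $1_C$ is a compatible family for $F\phi$, so it comes from the orbit of some $h\colon C\to\lim\phi$. The components $h_d$ of $h$ lie in $G$ and satisfy $\phi(f)h_d=h_{d'}$ for $f\colon d\to d'$. Hence $\phi$ is isomorphic to a constant functor.
\end{proof}

If $\B$ has special colimits, let $\B_s$ consist of the objects $B$ for which $\B(B,-)$ preserves them.

\begin{teo}\label{explicit}
In cases \textup{(P)} and \textup{(W)} the class $\Psi$ has unique bases, and $\Acc$ is dual to the following 2-category. Its objects are the $\alpha$-complete categories $\B$ with special colimits such that $\B_s$ is small and every object is built from $\B_s$. Its morphisms are the $\alpha$-continuous functors preserving special colimits, and its 2-cells are the natural transformations.
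\end{teo}
\begin{proof}
We show that forgetting the basis identifies $\Free$ with this 2-category.

Let $(\B,\C)\in\Free$. Special colimits in $\B$ are pointwise, so $\C\subseteq\B_s$, and every object is built from $\C$ by Lemma~\ref{built}. If $B\in\B_s$, apply $\B(B,-)$ to such a presentation of $B$. This shows that $1_B$ factors through an object of $\C$, so $B\in\C$. Hence $\C=\B_s$.

Conversely, let $\B$ be as in the statement and put $\C=\B_s$, which is Cauchy complete. The nerve $R\colon\B\to\P\C$ preserves limits and special colimits. In case (W) every object is an iterated special colimit of objects of $\C$, so $R$ is fully faithful with image in $\Psi^\sharp(\C)$. To get the same in case (P), consider the maps
\[ \rho_B\colon\B(B,B')\to\P\C(RB,RB'),\qquad \theta_{RB}\colon RB*\textstyle\prod_jN_j\to\prod_j(RB*N_j) \]
for $B'\in\B$ and fewer than $\kappa$ functors $N_j\in\Flat(\C)$. As functors of $B$, both sides of $\rho$ send special colimits to limits, and both sides of $\theta$ preserve special colimits. Both maps are bijective for $B\in\C$. Hence $\rho_B$ is injective and $\theta_{RB}$ is surjective for all $B$. Applying this to an equivalence relation $E$ on $C\in\C$ shows that both are bijective at $C/E$. Passing to $\kappa$-filtered colimits, both are bijective at every $B$.

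In either case Proposition~\ref{transfer}(3) now shows that $\Flat(\C)$ is $\Psi$-complete. The image of $R$ is closed under finite limits and special colimits, so it is all of $\Psi^\sharp(\C)$ by Lemma~\ref{built}. Thus $(\B,\C)\in\Free$.

By Lemma~\ref{models}(2), it remains to compare the two kinds of morphism into $\Set$. Models preserve special colimits, as these are pointwise. Conversely, let $A\colon\B\to\Set$ be $\alpha$-continuous and preserve special colimits. The canonical map $RB*AJ\to AB$ is surjective for every $B$, since $B$ is built from $\C$. Suppose that $(p\colon C\to B,\ x\in AC)$ and $(p'\colon C'\to B,\ x'\in AC')$ have the same image. Then $(x,x')\in A(C\times_BC')$ comes from some $AC''$ with $C''\in\C$, so the two pairs are identified in $RB*AJ$. Hence $A\cong(R-)*AJ$. By Lemma~\ref{test}, $AJ$ is $\alpha$-flat, and $A$ is a model.
\end{proof}

For $\kappa=\infty$, the objects in case (P) are the small $\alpha$-complete exact categories with enough projectives, as in \cite{Hu}, while wide pullbacks give the duality of \cite{HT}. Taking $\kappa=\aleph_1$ in (P) and $\kappa=\aleph_0$ in (W) gives dualities for countable products and for pullbacks.

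\subsection{Equalizers}

For equalizers we compare two bases directly.

\begin{prop}\label{equalizers}
The class for equalizers, with or without the terminal object, has unique bases.
\end{prop}
\begin{proof}
Let $(\B,\C_1)$ and $(\B,\C_2)$ lie in $\Free$, with categories of models $\A_1$ and $\A_2$, and let $K\in\C_2$. By symmetry it suffices to show that $K$ is a retract of an object of $\C_1$.

Let $\Sigma$ be a class of maps into $K$ such that each map from an object of $\C_1$ to $K$ factors through a member of $\Sigma$. Define a subfunctor $U$ of $\ev_K\colon\A_2\to\Set$ by $UA=\bigcup_{p\in\Sigma}\operatorname{im}(Ap)$. We claim:
\begin{center}
$(*)$\quad if $U$ preserves equalizers, then $\Sigma$ contains a split epimorphism.
\end{center}
Indeed, $U$ preserves $\alpha$-filtered colimits. If $\Psi$ includes the terminal object, the constant functor $1$ lies in $\A_1$; then $\Sigma$ is nonempty by~\eqref{cover}, and $U1=1$. So $U\in\A_2^*$, and by Theorem~\ref{duality} it corresponds to a subobject of $K$ through which all members of $\Sigma$ factor. This subobject is $K$ itself, as $\C_1$ is dense. Evaluating at $\B(K,-)\in\A_2$ gives $(*)$.

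First we show that $K$ receives an epimorphism from an object of $\C_1$. If not, each map from $\C_1$ to $K$ factors through a noninvertible equalizer, and we may take $\Sigma$ to consist of the noninvertible monomorphisms into $K$. Then $U$ is a union of subfunctors of $\ev_K$ which preserve equalizers, so it preserves them too. This contradicts $(*)$. The conclusion holds for every object of $\C_2$.

Now let $\Sigma$ consist of all maps from objects of $\C_1$ to $K$. By $(*)$ it is enough to show that $U$ preserves equalizers. Let $E$ be the equalizer of $f,g\colon A\to A'$ in $\A_2$. Suppose that $x\in EK$ equals $(Ap)y$, with $p\colon C\to K$ in $\Sigma$ and $y\in AC$. We must show that $x\in UE$.

The pair $(fy,gy)$ lies in $A'(C\times_KC)$. By~\eqref{cover} there are $K'\in\C_2$, maps $u,v\colon K'\to C$ with $pu=pv$, and $z\in A'K'$ such that $(A'u)z=fy$ and $(A'v)z=gy$. Choose an epimorphism $e\colon C'\to K'$ with $C'\in\C_1$. The functor
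\[ E_1B=\{h\colon C\to B\mid hu=hv\} \]
is the equalizer of the two maps $\B(C,-)\to\B(C',-)$ induced by $ue$ and $ve$, so it lies in $\A_1$. Apply~\eqref{cover} to $p\in E_1K$. We obtain $p=p'h$ with $p'\colon C''\to K$ in $\Sigma$ and $hu=hv$. The element $y'=(Ah)y$ satisfies
\[ fy'=A'(hu)z=A'(hv)z=gy'. \]
Thus $y'\in EC''$ and $x=(Ep')y'\in UE$.
\end{proof}

\begin{cor}\label{classical}
Any combination of terminal objects, binary products, equalizers and pullbacks has unique bases.
\end{cor}
\begin{proof}
Such a class generates the same limits as one of the following: no limits, the terminal object, finite products, finite nonempty products, finite connected limits, finite nonempty limits, finite limits, pullbacks, or equalizers with or without the terminal object. The first seven are weakly sound \cite[Example~2.4]{Te}. The others are covered by Theorem~\ref{explicit} and Proposition~\ref{equalizers}.
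\end{proof}

\section{When the basis cannot be forgotten}\label{forget}

Say that a category \emph{has spans} if any two objects $a,b$ admit a diagram $a\leftarrow c\to b$. Examples are the cofiltered categories, monoids, the parallel pair and the empty category.

\begin{teo}\label{counter}
Let $\Psi$ be a class of small categories with spans which contains $\omega\op$. For every $\alpha$ there is a morphism $\A_1\to\A_2$ in $\Acc$ such that $\A_2^*\to\A_1^*$ is an equivalence of categories, although $\A_2$ has an initial object and $\A_1$ does not.
\end{teo}

The two categories will be posets. Consider strictly increasing sequences $w=(w_1,w_2,\dots)$ of natural numbers, and write $|w|$ for the length. For $v$ finite, of length $k$, and $w$ finite or infinite, put $v\le w$ if $k=0$, or if
\[ k\le|w|,\qquad v_i=w_i\ \text{ for } i<k,\qquad v_k\ge w_k. \]
This is a partial order on the finite sequences. For $v\le w$ let
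\[ \Omega(v,w)=\{n\mid n\ge w_{|v|+1}\}\ \text{ if }|v|<|w|,\qquad \Omega(v,w)=\emptyset\ \text{ otherwise.} \]
If $u\le v\le w$ then $\Omega(u,v)\cup\Omega(v,w)\subseteq\Omega(u,w)$. So we obtain a countable poset
\[ L_2=\{(w,X)\mid w\text{ finite},\ X\subseteq\mathbb N,\ |X|\le2\}, \]
in which $(v,X)\le(w,X')$ means that $v\le w$ and $X\subseteq X'\cup\Omega(v,w)$. Let $L_1\subset L_2$ consist of the pairs with $X\neq\emptyset$. The empty sequence paired with $\emptyset$ is the least element of $L_2$. The poset $L_1$ has no least element, since the empty sequence paired with any singleton is minimal.

For $n$ larger than the entries of $w$, write $wn$ for $w$ followed by $n$. The elements $(wn,X)$ decrease as $n$ grows.

\begin{lema}\label{meets}
In $L_1$ and in $L_2$ we have
\begin{equation}\label{meet}
(w,X)=\bigwedge\nolimits_n(wn,X).
\end{equation}
Every codirected subset with no least element has a coinitial subset consisting of infinitely many terms of one such sequence.
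\end{lema}
\begin{proof}
Clearly $(w,X)$ is a lower bound. Suppose that $(v,X')\le(wn,X)$ for all $n$. We cannot have $|v|=|w|+1$, as the last entry of $v$ would exceed every $n$. So $v\le w$. Since $\bigcap_n\Omega(v,wn)=\Omega(v,w)$, we get $(v,X')\le(w,X)$.

In a codirected subset choose $(v,X)$ with $|v|$ least and, subject to that, $|X|$ least. The members below it form a coinitial subset, and they differ from it only in the last entry of $v$. If they are finitely many, there is a least one.
\end{proof}

Call a functor on $L_i$ \emph{sequential} if it sends the meets~\eqref{meet} to limits.

\begin{lema}\label{extension}
For every complete category $\K$, restriction is an equivalence from sequential functors $L_2\to\K$ to sequential functors $L_1\to\K$.
\end{lema}
\begin{proof}
Let $\mathcal X$ be the poset of subsets of $\mathbb N$ with one or two elements. If $q=(w',X')\ge(w,\emptyset)$, then
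\[ \mathcal X_q=\{X\in\mathcal X\mid(w,X)\le q\}=\{X\in\mathcal X\mid X\subseteq X'\cup\Omega(w,w')\}. \]
This poset is nonempty and connected whenever $X'\neq\emptyset$ or $|w'|>|w|$. Hence $X\mapsto(w,X)$ is an initial functor from $\mathcal X$ to the poset of elements of $L_1$ above $(w,\emptyset)$. The right Kan extension of $F\colon L_1\to\K$ to $L_2$ is therefore given by
\[ (w,\emptyset)\longmapsto\lim_{X\in\mathcal X}F(w,X), \]
naturally in $w$. Since limits commute with limits, it is sequential if $F$ is.

It remains to prove that, for sequential $F\colon L_2\to\K$, the map $F(w,\emptyset)\to\lim_XF(w,X)$ is invertible. By Yoneda we may take $\K=\Set$. The map is injective because
\[ (w,\emptyset)\le(w,\{n\})\le(wn,\emptyset)\quad\text{and}\quad F(w,\emptyset)=\lim_nF(wn,\emptyset). \]

Let $(s_X)_{X\in\mathcal X}$ be a compatible family. For $q$ of the form $(wn,X')$ the poset $\mathcal X_q$ is nonempty and connected, so the $s_X$ with $X\in\mathcal X_q$ have a common image $t_q\in Fq$. These elements are compatible as $q$ varies. In particular the $t_{(wn,\emptyset)}$ determine an element $s\in F(w,\emptyset)$. For each $X\in\mathcal X$ and each $n$, both $s$ and $s_X$ have image $t_{(wn,X)}$ in $F(wn,X)$. Since $F(w,X)=\lim_nF(wn,X)$, the image of $s$ in $F(w,X)$ is $s_X$.
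\end{proof}

Let $\A_i$ be the poset of $\alpha$-directed lower subsets, or \emph{ideals}, of $L_i$. It is the free cocompletion of $L_i$ under $\alpha$-filtered colimits. The next lemma shows that it has no new codirected meets.

\begin{lema}\label{ideals}
An ideal contained in a principal ideal is principal, and a chain of nonprincipal ideals has at most three members.
\end{lema}
\begin{proof}
If $\alpha$ is uncountable then every ideal is principal, as $L_i$ is countable. So let $\alpha=\aleph_0$. Suppose that the lengths $|w|$ are bounded on an ideal. Above a member of greatest length, the last entry can only decrease and the set $X$ can only grow. The ideal thus has a maximal element and is principal. This proves the first claim.

Let $I$ be nonprincipal, so that lengths are unbounded on $I$. By directedness there is a unique infinite sequence $u$ with $u_j=w_j$ whenever $(w,X)\in I$ and $|w|>j$. Put
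\[ Z=\{x\mid x\in X\text{ for some }(w,X)\in I\text{ with }|w|>x\}. \]
All elements of $\Omega(w,w')$ are at least $|w|$. So if $x\in X$ and $|w|>x$, then $x\in X'$ for every $(w',X')\ge(w,X)$. Hence $|Z|\le2$, and $Z\subseteq X$ for all sufficiently large $(w,X)\in I$. We claim that
\[ I=\{(v,X)\in L_i\mid v\le u,\ X\subseteq Z\cup\Omega(v,u)\}. \]
If $(v,X)\in I$, choose $(w,X')\in I$ above it with $|w|$ larger than $|v|+1$ and than each element of $X$. Then $v\le u$, $\Omega(v,w)=\Omega(v,u)$ and $X\cap X'\subseteq Z$, which gives one inclusion. If $(v,X)$ lies in the right-hand side, it is below any $(w,X')\in I$ with $|w|>|v|+1$ and $Z\subseteq X'$. This gives the other.

So $I$ is determined by $u$ and $Z$. An inclusion of nonprincipal ideals leaves $u$ unchanged and can only enlarge $Z$. The second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Suppose first that the members of $\Psi$ are nonempty. Let $S\colon\D\to\A_i$ with $\D\in\Psi$. Since $\D$ has spans, the image of $S$ is codirected and every nonempty sieve in $\D$ is connected. Therefore $S$ is initial as a functor onto its image.

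By Lemma~\ref{ideals}, a codirected subset of $\A_i$ with no least element has a coinitial subset of principal ideals. By Lemma~\ref{meets}, its meet exists and is of the form~\eqref{meet}. So $\A_i$ is $\Psi$-complete. As $\omega\op\in\Psi$, a functor on $\A_i$ preserves $\Psi$-limits if and only if its restriction to $L_i$ is sequential.

It follows that $L_1\subset L_2$ induces a morphism $\A_1\to\A_2$ of $\Acc$, and that $\A_i^*$ is equivalent to the category of sequential functors $L_i\to\Set$. By Lemma~\ref{extension}, $\A_2^*\to\A_1^*$ is an equivalence. An initial object of $\A_i$ is $\alpha$-presentable, so it is a least element of $L_i$. This exists for $i=2$ but not for $i=1$.

If the empty category lies in $\Psi$, adjoin a new top element to $L_1$ and $L_2$. This adjoins a top element to each $\A_i$, which the objects of $\A_i^*$ must send to $1$. The duals are thus unchanged.
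\end{proof}

\begin{obs}
Lemma~\ref{extension} holds for every complete $\K$, so replacing $\Set$ by another complete dualizing object does not help. For $\K=\{0<1\}$ it says that the nonisomorphic dcpos $L_1\op$ and $L_2\op$ have isomorphic lattices of Scott-closed sets. The first pair with this property is due to Ho, Goubault-Larrecq, Jung and Xi \cite{HGJX}.
\end{obs}

For the converse we need one more lemma. Its idea is close to Bergman's description of a kernel as an intersection \cite{Be}.

\begin{lema}\label{collapse}
An $\alpha$-accessible category $\A$ with binary products and cofiltered limits has all nonempty limits. These are preserved by every functor $\A\to\Set$ which preserves binary products, cofiltered limits and $\alpha$-filtered colimits.
\end{lema}
\begin{proof}
Nonempty products are cofiltered limits of finite nonempty ones, so we need only treat the equalizer of $f,g\colon A\to B$. For ordinals $\xi\le\eta<\alpha$ put $X_{\xi\eta}=A\times B^{[\xi,\eta)}$. For $\xi'\le\xi\le\eta\le\eta'$, define $X_{\xi\eta}\to X_{\xi'\eta'}$ by keeping the existing coordinates, filling those in $[\xi',\xi)$ using $f$, and filling those in $[\eta,\eta')$ using $g$. Let
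\[ E=\lim_{\xi<\alpha}\ \colim_{\xi\le\eta<\alpha}X_{\xi\eta}, \]
with its projection to $A$.

In $\Set$, the colimit at $\xi$ is the set of pairs $(a,(b_j)_{j<\alpha})$ such that $b_j=fa$ for $j<\xi$ and $b_j=ga$ for all large $j$. The intersection of these sets is the equalizer of $f$ and $g$. So every functor as in the statement sends $E\to A$ to an equalizer of the images of $f$ and $g$. This applies to $\A(C,-)$ for $C\in\A_\alpha$. By density, $E\to A$ is an equalizer in $\A$.
\end{proof}

\begin{teo}\label{dichotomy}
Let $\Psi$ be a class of small categories containing the cofiltered ones. For every $\alpha$, the following are equivalent:
\begin{enumerate}
\item $\Psi$ has unique bases;
\item if $\A_1,\A_2\in\Acc$ and $\A_1^*\simeq\A_2^*$ as categories, then $\A_1\simeq\A_2$;
\item some $\D\in\Psi$ does not have spans.
\end{enumerate}
\end{teo}
\begin{proof}
$(1)\Rightarrow(2)$. An equivalence of the duals must identify their bases, so Theorem~\ref{duality} applies.

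$(2)\Rightarrow(3)$. This is Theorem~\ref{counter}.

$(3)\Rightarrow(1)$. Say that $\Psi$ \emph{provides} a type of limit if each $\A\in\Acc$ has such limits and each $F\in\A^*$ preserves them. Let $a,b\in\D$ admit no span.

If $\D$ is connected, the sieves generated by $a$ and $b$ are disjoint and connected. Send them to the two feet of a cospan and all other objects to its vertex. This is an initial functor, so $\Psi$ provides pullbacks. It then provides wide pullbacks, which are cofiltered limits of finite ones. Suppose that all members of $\Psi$ are connected. Then we may add the wide cospans to $\Psi$, and case (W) of Theorem~\ref{explicit} gives (1).

Otherwise $\Psi$ provides binary products. Indeed, if it contains a nonempty disconnected category, take the diagram which is constant at $A$ on one component and at $B$ on the others. Its limit is $A\times B^n$ for a nonzero cardinal $n$, and $A\times B$ is obtained by splitting an idempotent on it. If it contains no such category, then it contains the empty one and $\D$ is connected, so it provides a terminal object and pullbacks.

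By Lemma~\ref{collapse}, $\Psi$ now provides all nonempty limits. If $F\in\A^*$ is not the empty functor, then $\el(F)$ has nonempty limits and a nonempty weakly initial set. It therefore has an initial object, and $F$ lies in the basis. So if the empty category is in $\Psi$, the basis is all of $\A^*$. If it is not, the empty functor belongs to $\A^*$, and the basis consists of the objects which are not initial.
\end{proof}

The failure is not caused by infinite diagrams alone: Corollary~\ref{classical} does not extend to all finite shapes.

\begin{es}
Let $\alpha$ be uncountable and let $\Psi$ consist of the group of order two. Let $\mathcal I$ be the category of finite sets and injections, and $\mathcal I'$ its full subcategory of sets of even size. They are inequivalent, since only $\mathcal I$ has an object with six automorphisms. In both, an $\alpha$-filtered diagram consists of bijections from some point on, and so has an absolute colimit. The fixed set of an involution has even complement. Hence both lie in $\Acc$.

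Let $F$ be a $\Psi$-continuous functor from either category to $\Set$. Put $X=\colim FS$, where $S$ ranges over the finite subsets of $\mathbb N$ in the domain of $F$. The finitary permutations of $\mathbb N$ act on $X$. If $S\subseteq T$ has even complement, then $S$ is the fixed set of an involution $\sigma$ of $T$, and $FS=(FT)^\sigma$. It follows that $FS$ is identified with the set of elements of $X$ supported by $S$, in the sense of nominal sets \cite{Pi}.

Conversely, every nominal set $X$ defines a functor by this rule. On either category, that functor is $\Psi$-continuous exactly when each finitary involution fixing an element of $X$ fixes its least support pointwise. Both duals are therefore equivalent to the category of nominal sets with this property.
\end{es}

\begin{obs}
We leave open the problem of deciding which classes have unique bases among those that do not contain all cofiltered categories, and over bases of enrichment other than $\Set$. Theorem~\ref{duality} applies to all of them.
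\end{obs}

\end{document}
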